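\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\br}{\mathrm{br}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Dyer's formula for joins in weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyer conjectured that the inversions of a join in weak order are the reflections reached by increasing Bruhat paths labeled by inversions of the factors. For finite Coxeter groups, a case-by-case proof was completed by Lim, and a uniform proof was given by Gao--Peng--Xu. We give a much shorter uniform proof, in which the main step is a count of lengths. It uses only textbook facts, and applies to every join that exists in any Coxeter group.
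\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Bj\"orner, two elements of a Coxeter group have a join in weak order as soon as they have a common upper bound, as they always do in a finite group \cite[Section 3.2]{BB}. The join may have inversions that belong to neither factor. In \cite[Section 2.8]{Dyer}, Dyer proposed a way to read these off from the Bruhat graph.

Let $(W,S)$ be a Coxeter system with length function $\ell$ and root system $\Phi = \Phi^+ \sqcup \Phi^-$. The \emph{inversion set} of $w \in W$ is
\begin{equation*}
    \Phi_w = \{\beta \in \Phi^+ \mid w^{-1}(\beta) \in \Phi^-\}.
\end{equation*}
We write $u \le w$ for the \emph{weak order} relation $\Phi_u \subseteq \Phi_w$, and $\le_B$ for Bruhat order. Joins always refer to weak order. Given $A \subseteq \Phi^+$, call $x \in W$ \emph{$A$-reachable} if $x = s_{\beta_1} \cdots s_{\beta_m}$ for some $m \ge 0$ and $\beta_1, \ldots, \beta_m \in A$ with
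\begin{equation*}
    \ell(s_{\beta_1} \cdots s_{\beta_{r-1}}) < \ell(s_{\beta_1} \cdots s_{\beta_r}) \qquad \text{for } 1 \le r \le m.
\end{equation*}
The \emph{Bruhat preclosure} $\overline{A}^\br$ is the set of $\alpha \in \Phi^+$ whose reflection $s_\alpha$ is $A$-reachable.

\begin{conjecture}[Dyer]\label{conj:dyer}
    If $W$ is finite, then $\Phi_{u \vee w} = \overline{\Phi_u \cup \Phi_w}^\br$ for all $u, w \in W$.
\end{conjecture}

This was settled in several stages. Dermenjian \cite{Der} proved the inclusion $\supseteq$. Biagioli--Perrone \cite{BP1,BP2,BP3} treated the dihedral and classical types, and reported computer checks for $F_4$, $H_3$ and $H_4$. Lim \cite{Lim} proved the simply-laced case, starting from Dyer's description of $\Phi_{u \vee w}$ as a $2$-closure \cite[Theorem 1.5]{Dyer}, and deduced the conjecture from the classification. Gao--Peng--Xu \cite{GPX} then found a uniform proof, which also covers bounded joins in infinite groups. Our purpose is to give a short and elementary proof of

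\begin{theorem}\label{thm:dyer}
    Let $W$ be any Coxeter group, let $X \subseteq W$ have a join $z$, and set $A = \bigcup_{u \in X} \Phi_u$. Then $\Phi_z = \overline{A}^\br$. In particular, Conjecture \ref{conj:dyer} holds.
\end{theorem}

In order to argue by induction, we describe all reachable elements rather than just the reflections. This description is due to Gao--Peng--Xu \cite[Theorem 1.2]{GPX}.

\begin{theorem}\label{thm:reach}
    With $X$, $z$ and $A$ as above, an element $x \in W$ is $A$-reachable if and only if $xz \le_B z$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:dyer}]
    Apply Theorem \ref{thm:reach} to $x = s_\alpha$ for $\alpha \in \Phi^+$, and recall that $s_\alpha z \le_B z$ if and only if $\alpha \in \Phi_z$.
\end{proof}

Our proof of Theorem \ref{thm:reach} has the same outline as that of \cite{GPX}. The forward implication is their Lemma 3.5. For the converse, one picks the last root of the path by an extremal choice and applies the lifting property, and our choice is equivalent to the one in their Proposition 3.9. The difficulty is to show that the chosen root belongs to $A$. Gao--Peng--Xu do so by proving that a certain set of suffixes of $z$ has a least element. Even for two elements of a finite group, they need Dyer's theorem on the weak order meet of a Bruhat cover \cite[Theorem 1.8]{Dyer}, a comparison of such meets within a dihedral coset \cite[Lemma 3.8]{GPX}, and a case analysis of braid moves together with the Matsumoto--Tits theorem.

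What is new here is that all of this can be replaced by two length counts, Lemma \ref{lem:raise} and Proposition \ref{prop:last}. We use no closure operators, rank two subsystems or braid moves, and the join enters only through its definition as a least upper bound.

\section{Chains in weak order}\label{sec:chains}

In this section, we fix our conventions and then find the root needed for the induction.

\subsection{Lengths and labels}

We use the following standard facts from \cite[Sections 3.1 and 4.4]{BB}. First, $y \le z$ if and only if $\ell(y) + \ell(y^{-1}z) = \ell(z)$. The covers in weak order are the relations $a < as$ with $s \in S$ and $\ell(as) = \ell(a)+1$. Each cover has a \emph{label} $\beta \in \Phi^+$, which satisfies
\begin{equation*}
    as = s_\beta a \qquad \text{and} \qquad \Phi_{as} = \Phi_a \sqcup \{\beta\}.
\end{equation*}
By a \emph{chain} we mean a sequence of consecutive covers. If $y \le z$, then there is a chain from $y$ to $z$, and its labels are the elements of $\Phi_z \setminus \Phi_y$.

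Second, for $v \in W$ and $\gamma \in \Phi^+$, we have $v s_\gamma >_B v$ if $v(\gamma) \in \Phi^+$, and $v s_\gamma <_B v$ otherwise. A two-sided form of this rule will be convenient.

\begin{lemma}\label{lem:sign}
    Let $x, y \in W$ and $\beta \in \Phi^+$. If $x(\beta)$ and $y^{-1}(\beta)$ have the same sign, then $x s_\beta y >_B xy$. Otherwise $x s_\beta y <_B xy$.
\end{lemma}
\begin{proof}
    Choose the sign so that $\gamma = \pm y^{-1}(\beta)$ is positive. Then $x s_\beta y = xy s_\gamma$ and $xy(\gamma) = \pm x(\beta)$.
\end{proof}

Applying the lemma to each cover of a chain from $e$ to $y$ gives the familiar formula
\begin{equation}\label{eqn:length}
    \ell(xy) = \ell(x) + \ell(y) - 2\,|\Phi_{x^{-1}} \cap \Phi_y|.
\end{equation}

\subsection{Moving up towards a join}

From now on, $X \subseteq W$ has join $z$, and $A = \bigcup_{u \in X} \Phi_u$. Note that $A \subseteq \Phi_z$.

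\begin{lemma}\label{lem:raise}
    If $y < z$, then there is $\beta \in A \setminus \Phi_y$ such that $\ell(s_\beta y) = \ell(y)+1$ and $s_\beta y \le z$.
\end{lemma}
\begin{proof}
    As $z$ is the least upper bound of $X$, some $u \in X$ satisfies $u \not\le y$. On a chain from $e$ to $u$, let $a < s_\beta a$ be the first cover whose label $\beta$ is not in $\Phi_y$. Then $\beta \in A \setminus \Phi_y$ and $a \le y$, so
    \begin{equation*}
        \ell(s_\beta y) \le \ell(s_\beta a) + \ell(a^{-1}y) = \ell(y) + 1.
    \end{equation*}
    Since $y^{-1}(\beta)$ is positive and $z^{-1}(\beta)$ is negative, Lemma \ref{lem:sign} gives $\ell(y^{-1} s_\beta z) < \ell(y^{-1}z)$. Therefore
    \begin{equation}\label{eqn:squeeze}
        \ell(z) \le \ell(s_\beta y) + \ell(y^{-1} s_\beta z) \le \bigl(\ell(y)+1\bigr) + \bigl(\ell(y^{-1}z) - 1\bigr) = \ell(z).
    \end{equation}
    Equality holds throughout, which proves both assertions.
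\end{proof}

\begin{proposition}\label{prop:last}
    Let $x \in W$ be such that $\Phi_{x^{-1}} \cap \Phi_z \neq \emptyset$. Then there is a chain ending at $z$ whose first label lies in $A \cap \Phi_{x^{-1}}$, and whose other labels lie outside $\Phi_{x^{-1}}$.
\end{proposition}
\begin{proof}
    Set $n(y) = |\Phi_{x^{-1}} \cap \Phi_y|$. This function is monotonic in weak order, and $n(e) < n(z)$. Choose $y \le z$ of maximal length with $n(y) < n(z)$, and take any chain from $y$ to $z$. By maximality, $n$ reaches the value $n(z)$ after one cover. So the first label is the only label of this chain that lies in $\Phi_{x^{-1}}$.

    Let $\beta \in A \setminus \Phi_y$ be given by Lemma \ref{lem:raise}. Since $s_\beta y \le z$ is longer than $y$, maximality also gives $n(s_\beta y) = n(z) > n(y)$. By \eqref{eqn:length},
    \begin{equation*}
        \ell(x s_\beta y) - \ell(xy) = 1 - 2\bigl(n(s_\beta y) - n(y)\bigr) < 0.
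    \end{equation*}
    As $y^{-1}(\beta)$ is positive, Lemma \ref{lem:sign} shows that $x(\beta)$ is negative, that is, $\beta \in \Phi_{x^{-1}}$. But $\beta \in \Phi_z \setminus \Phi_y$ is a label of our chain, so it is the first label.
\end{proof}

\section{Reachable elements}\label{sec:reach}

For $a \in W$, set $B(a) = \{x \in W \mid xa \le_B a\}$. We have to show that $B(z)$ is the set of $A$-reachable elements.

\subsection{Lifting}

The lifting property of Bruhat order \cite[Proposition 2.2.7]{BB} can be stated as follows: if $a < as$ is a cover and $v \in W$, then $v \le_B as$ if and only if the shorter of $v$ and $vs$ is $\le_B a$. We translate this into a statement about the sets $B(a)$.

\begin{lemma}\label{lem:lift}
    Let $a < as$ be a cover with label $\beta$. Let $x \in W$, and let $x'$ be the shorter of $x$ and $x s_\beta$. Then $x \in B(as)$ if and only if $x' \in B(a)$. Moreover, $B(a) \subseteq B(as)$.
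\end{lemma}
\begin{proof}
    Since $a^{-1}(\beta)$ is positive, Lemma \ref{lem:sign} shows that the shorter of $xa$ and $xas = x s_\beta a$ is $x'a$. The equivalence is thus the lifting property for $v = xas$. If $x \in B(a)$, then $x'a \le_B xa \le_B a$, so $x' \in B(a)$ and hence $x \in B(as)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reach}}

Suppose that $x \in B(z)$, that $\beta \in A$, and that $\ell(x s_\beta) > \ell(x)$. Then $x(\beta)$ is positive and $z^{-1}(\beta)$ is negative, so $x s_\beta z <_B xz \le_B z$ by Lemma \ref{lem:sign}. Since $e \in B(z)$, it follows that every $A$-reachable element lies in $B(z)$.

Conversely, let $x \in B(z)$. We show that $x$ is $A$-reachable by induction on $\ell(x)$, the case $x = e$ being clear. If $x \ne e$, then $\ell(xz) \le \ell(z)$ and \eqref{eqn:length} force $\Phi_{x^{-1}} \cap \Phi_z \neq \emptyset$. Let
\begin{equation*}
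    y < s_\beta y < \cdots < z
\end{equation*}
be a chain as in Proposition \ref{prop:last}, with first label $\beta \in A$. Thus $x s_\beta$ is shorter than $x$, while $x s_\gamma$ is longer than $x$ for every other label $\gamma$.

Now apply Lemma \ref{lem:lift} to the covers of this chain, from the top down. The covers above $s_\beta y$, if there are any, take us from $x \in B(z)$ to $x \in B(s_\beta y)$. The bottom cover then gives $x s_\beta \in B(y) \subseteq B(z)$. By induction $x s_\beta$ is $A$-reachable, and appending $\beta$ to its path shows that $x$ is $A$-reachable. \qed

\section{Further directions}

Dyer stated his conjecture for arbitrary biclosed sets. In that generality it fails in type $\widetilde{A}_2$, for two inversion sets with no common upper bound in $W$ \cite[Example 1.4]{GPX}. On the other hand, Gao--Peng--Xu prove Theorem \ref{thm:reach} for a larger class of sets $A$ than unions of inversion sets. Our argument extends to this class at the cost of one citation.

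\begin{remark}
    A subset of $\Phi^+$ is \emph{$2$-closed} if it contains every root in the nonnegative span of any two of its elements. Assume that $S$ is finite, that $\Phi^+ \setminus A$ is $2$-closed, and that $A$ lies in some inversion set. Let $z$ have minimal length subject to $A \subseteq \Phi_z$. Then the $A$-reachable elements again form the set $B(z)$.

    Only Lemma \ref{lem:raise} needs a new proof. By \cite[Lemma 1.7]{Dyer}, $\Phi^+ \setminus \Phi_y$ is the smallest $2$-closed set containing all $\beta \in \Phi^+$ with $\ell(s_\beta y) = \ell(y)+1$. If $y < z$, then $A \not\subseteq \Phi_y$, so one of these roots $\beta$ must lie in $A$. Now \eqref{eqn:squeeze} gives $s_\beta y \le z$ as before.
\end{remark}

One may also ask for paths of a special shape. In finite simply-laced types \cite{Lim} and in type $B$ \cite{BP3}, every reflection $s_\alpha$ with $\alpha \in \Phi_{u \vee w}$ is reached by a palindromic sequence of roots in $\Phi_u \cup \Phi_w$. A conjecture in \cite[Section 4]{Lim} would extend this to all finite types. Our induction works at one end of the path only, and does not address this refinement. It would be interesting to find a version of Proposition \ref{prop:last} that treats both ends at once.

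\section*{AI usage disclosure}

This note, including its proofs, was written by the AI model Claude. No step depends on a computer calculation.

\end{document}
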